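\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Explicit Reed--Solomon Codes of Every Dimension\\
Correcting Insertions and Deletions over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k]$ linear code corrects at most $n-2k+1$ insertions and deletions (insdel errors).
For $k=2$, Con, Shpilka and Tamo met this bound with explicit Reed--Solomon (RS) codes over
fields of size $O(n^3)$. For general $k$, they obtained fields of size $O(n^{4k-2})$ by a
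probabilistic argument, and asked for an explicit construction that does as well.

We give such a construction for every fixed $k$ and in every characteristic. Its field size is
$O_k(n^{4k-3}/\log n)$, which is below the probabilistic bound, and its evaluation points are
computed deterministically in time $O_k(n^4)$. Over fields of size $O_k(n^{4k-1})$ the points
are given by a closed formula, and cubic fields suffice for $n-6k+7$ errors. We also complete
the picture in dimension two: for every $4\le \ell\le n$, the smallest field over which an
$[n,2]$ RS-code corrects $n-\ell$ insdel errors has size $\Theta(n+n^2/\ell^2)$.
\end{abstract}
\thispagestyle{empty}
\newpage

\section{Introduction}

A channel that inserts and deletes symbols leaves the receiver unsure of the position from
which each symbol came. Such insdel errors are the standard model for loss of synchronization,
and they occur, for instance, in DNA-based storage. We refer to \cite{HS21} for a survey of
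codes that correct them.

All Reed--Solomon codes of a given length and dimension have the same Hamming distance.
Their ability to correct insdel errors, in contrast, depends on the evaluation points. No
$[n,k]$ linear code corrects more than $n-2k+1$ insdel errors \cite{CGHL23}, and
Reed--Solomon codes with well-chosen points reach this \emph{half-Singleton bound}
\cite{CST23}. How small can the field be, and how can good points be found?

For $k=2$, Con, Shpilka and Tamo \cite{CST24} answered both questions with an explicit
construction over a field of the optimal size $\Theta(n^3)$. They observed that for larger $k$
their method leads to complicated polynomial systems in $4k-2$ unknowns. In this paper we
extend their approach to every dimension. We never solve these systems. We bound the dimension
of their solution sets, and this turns out to be enough.

\subsection{Basic definitions and notation}

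We write $[n]=\{1,\ldots,n\}$, and $\F_q$ is the field with $q$ elements. A prime $p$ is fixed
throughout, and $\K$ denotes the algebraic closure of $\F_p$. Constants hidden in $O_k(\cdot)$
and $\Omega_k(\cdot)$ depend only on $k$ and $p$. Those hidden in $\poly(\cdot)$ depend only
on $p$.

\begin{defi}
A \emph{deletion} removes one symbol from a word, and an \emph{insertion} adds one symbol at any
place. A code \emph{corrects $r$ insdel errors} if no word can be reached from two distinct
codewords by at most $r$ such operations each.
\end{defi}

A code of length $n$ corrects $n-\ell$ insdel errors if and only if no two distinct codewords
have a common subsequence of length $\ell$ \cite{Lev66}.

\begin{defi}
The $[n,k]_q$ \emph{RS-code} with distinct evaluation points $\alpha_1,\ldots,\alpha_n\in\F_q$,
in this order, consists of the words $(f(\alpha_1),\ldots,f(\alpha_n))$, where $f\in\F_q[X]$
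has degree less than $k$.
\end{defi}

We call a construction \emph{explicit} if a deterministic algorithm outputs the field and the
evaluation points in time $O_k(n^C)$, where $C$ is an absolute constant. In particular, the
algorithm cannot go over the $n^{\Theta(k)}$ possible alignments of two codewords.

\subsection{Related work}

\paragraph{Linear codes.}
The basic limitation on linear insdel codes is due to Cheng, Guruswami, Haeupler and Li.

\begin{thm}[Half-Singleton bound \cite{CGHL23}, see also \cite{Chen22}]
An $[n,k]$ linear code with $n\ge 2k-1$ corrects at most $n-2k+1$ insdel errors.
\end{thm}

\paragraph{RS-codes of any dimension.}
The study of RS-codes under deletions goes back to Safavi-Naini and Wang \cite{SW02}. Con,
Shpilka and Tamo \cite{CST23} showed that an RS-code attains the half-Singleton bound if its
evaluation vector is not a zero of a certain product of $O(n^{4k-2})$ determinants. They
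deduced that such codes exist for $q=O(n^{4k-2})$. They also gave an explicit construction with
$q=n^{k^{O(k)}}$, and asked for explicit codes that match or improve on the existence bound.
Further existence results and constructions are due to Liu \cite{Liu24}.

The product of determinants has degree $O_k(n^{4k-3})$ in each variable. Choosing the points
greedily therefore gives $q=O_k(n^{4k-3})$, in time $n^{\Theta(k)}$. For $k=2$ this is the
bound $O(n^5)$ of Liu and Xing \cite{LX23}. To the best of our knowledge, no bound
$o(n^{4k-3})$ was known for any $k\ge3$, even non-constructively. If a gap of $\varepsilon n$
to the half-Singleton bound is allowed, then random RS-codes work over fields of linear size
\cite{CGLZ25}.

\paragraph{Two-dimensional RS-codes.}
An $[n,2]_q$ RS-code correcting $n-3$ errors needs $q=\Omega(n^3)$ \cite{CST23}, and
\cite{CST24} matches this bound with codes of length $Q-1$ over $\F_{Q^3}$. Qiu, Zhu, Li and
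Ling \cite{QZLL26} raised the length to $Q+1$. At the other end of the range, Liu, Tang and
Zhou \cite{LTZ26} ordered the elements of $\F_q$, for square $q$, so that the full-length code
corrects $q-O(\sqrt q)$ errors, and proved that the order $\sqrt q$ is optimal. Their result
also covers any fixed dimension in large enough characteristic.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Work & Dimension & Errors & Field size & Explicit\\
\hline\hline
\cite{CST24,QZLL26} & $2$ & $n-3$ & $\Theta(n^3)$ & yes\\
\hline
\cite{CST23} & $k$ & $n-2k+1$ & $n^{k^{O(k)}}$ & yes\\
\hline
\cite{CST23} & $k$ & $n-2k+1$ & $O(n^{4k-2})$ & no\\
\hline
Greedy choice & $k$ & $n-2k+1$ & $O_k(n^{4k-3})$ & no\\
\hline\hline
Theorem~\ref{thm:main} & $k$ & $n-2k+1$ & $O_k(n^{4k-3}/\log n)$ & yes\\
\hline
Theorem~\ref{thm:tradeoff} & $k$ & $n-6k+7$ & $O_k(n^3)$ & yes\\
\hline
Theorem~\ref{thm:two} & $2$ & $n-\ell$, $\ell\ge4$ & $\Theta(n+n^2/\ell^2)$ & yes\\
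\hline
\end{tabular}
\caption{Field sizes of RS-codes correcting insdel errors.}
\end{table}

\subsection{Our results}

Our main theorem answers the question of \cite{CST23} in every fixed dimension.

\begin{thm}\label{thm:main}
For all $k\ge2$ and $n\ge 2k-1$ there is an explicit $[n,k]_q$ RS-code that corrects $n-2k+1$
insdel errors, where $q$ is a power of $p$ and
\[
q=O_k\!\left(\frac{n^{4k-3}}{\log n}\right).
\]
Its evaluation points are computed in time $O_k(n^4)$.
\end{thm}

The next theorem gives up the logarithmic factor. In return, it covers any number of errors and
bounds the dependence on the dimension.

\begin{thm}\label{thm:tradeoff}
Let $k\ge2$ and $2k-1\le\ell\le n$, and put $m=\lceil (2\ell-1)/(\ell-2k+2)\rceil$. There is an
$[n,k]_q$ RS-code that corrects $n-\ell$ insdel errors, where $q\le 2^{\poly(\ell)}n^m$ is a
power of $p$. Its evaluation points are computed deterministically in time
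$2^{\poly(\ell)}\,n^2\poly(\log n)$.
\end{thm}

Taking $\ell=2k-1$, we attain the half-Singleton bound with $q\le n^{4k-3+o(1)}$ in time
$n^{2+o(1)}$ for all $k\le(\log n)^c$, where $c>0$ is a constant. Taking $\ell=6k-7$ gives
$m=3$. Thus the cubic field size of \cite{CST24} suffices in every dimension, at the price of
three times as many surviving symbols. In both theorems the points may be placed in any order.

In dimension two we determine the field size, up to an absolute constant, for every number of
errors below the maximum. The cubic growth at $n-3$ errors disappears already at $n-4$.

\begin{thm}\label{thm:two}
For all $4\le\ell\le n$, the smallest $q$ for which some $[n,2]_q$ RS-code corrects $n-\ell$
insdel errors is $\Theta(n+n^2/\ell^2)$. This order is attained by explicit codes.
\end{thm}

\begin{remark}
As in \cite{CST24}, our points lie on a curve parametrized by a subfield $\F_Q\subset\F_{Q^m}$,
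so that one unwanted alignment yields $m$ conjugate conditions. We choose the curve so that
these conditions are independent. The proof is a dimension count of the kind used by Heintz and
Schnorr \cite{HS80} for hitting sets, with Galois conjugates in the role of test points. The
obstructions that it produces are polynomials that do not depend on $n$, which is why they can
be avoided explicitly. The logarithmic factor comes from independent sets in linear
hypergraphs, which Kong, Ma and Ge \cite{KMG21} used for a similar saving in maximally
recoverable codes.
\end{remark}

\begin{remark}
The new ingredient in Theorem~\ref{thm:two} is the construction for $\ell=4$. The lower bound
and the block method used for large $\ell$ are essentially those of \cite{LTZ26}. We include
short proofs in the form that we need.
\end{remark}

\subsection{An algebraic condition}

Fix $k\ge2$ and $\ell\ge2k-1$. A \emph{pattern} of size $v$ is a pair $(I,J)$ of strictly
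increasing vectors in $[v]^\ell$ such that every element of $[v]$ occurs in $I$ or in $J$. Thus
$\ell\le v\le2\ell$. A pattern is determined by two subsets of $[2\ell]$, so there are at most
$16^\ell$ patterns.

\begin{defi}
A vector $a\in\K^v$ is \emph{bad} for the pattern $(I,J)$ if its coordinates are distinct and
there are polynomials $f\ne g$ in $\K[X]$, of degree less than $k$, such that
\begin{equation}\label{eq:align}
f(a_{I_j})=g(a_{J_j})\qquad\text{for all } j\in[\ell].
\end{equation}
\end{defi}

\begin{prop}\label{prop:cond}
Let $S\subseteq\F_q\subset\K$ have size $n\ge\ell$. Suppose that no vector with coordinates in
$S$ is bad for any pattern. Then every ordering of $S$ defines an $[n,k]_q$ RS-code that
corrects $n-\ell$ insdel errors.
\end{prop}

\begin{proof}
Suppose that the codewords of $f\neq g$ have a common subsequence of length $\ell$. List, in
increasing order, the positions that it occupies in at least one of the two codewords. The
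evaluation points at these positions form a bad vector for some pattern.
\end{proof}

\section{Explicit constructions for any dimension}

We prove Theorems~\ref{thm:main} and~\ref{thm:tradeoff} through three constructions that use the
same curve. The first takes all of its points, over an extension of degree $4k-1$. The second
takes a constant fraction of them, over an extension of degree $4k-3$. The third takes a sparser
subset, over an extension of degree $4k-4$. Throughout this section
\[
e=\ell-2k+2\ge1,
\]
so that $e=1$ at the half-Singleton bound.

\subsection{The curve and its algebraic relations}

All the subsets of $\K^N$ below are constructible, and the dimension of such a set is that of
its Zariski closure. We use two standard facts. A projection does not increase dimension. If the
image of a projection has dimension at most $d_1$ and each fiber has dimension at most $d_2$,
then the projected set has dimension at most $d_1+d_2$.

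\begin{lemma}\label{lem:dim}
The vectors that are bad for a given pattern of size $v$ form a set of dimension at most $v-e$.
\end{lemma}

\begin{proof}
Let $a$ be bad, with polynomials $f\neq g$. If one of them were constant, then $f-g$ would have
$\ell\ge k$ distinct roots. Hence both are nonconstant. Subtracting $f(0)$ from both and
rescaling, we may assume that $f$ is monic and $f(0)=0$. Such pairs $(f,g)$ form a set of
dimension at most $(k-2)+k$.

Fix such a pair, and put $\mu_j=\max(I_j,J_j)$. Then $\mu_1<\cdots<\mu_\ell$. Once the
coordinates of $a$ with index below $\mu_j$ are known, the $j$th equation in \eqref{eq:align}
leaves finitely many values for $a_{\mu_j}$. If $I_j\ne J_j$, this is because $f$ and $g$ are
nonconstant. If $I_j=J_j$, it is because $f-g\ne0$. So the other $v-\ell$ coordinates determine
$a$ up to finitely many choices. The triples $(f,g,a)$ therefore form a set of dimension at most
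$(2k-2)+(v-\ell)=v-e$.
\end{proof}

We shall turn bounds on dimension into equations of bounded degree.

\begin{lemma}[\cite{Hei83}]\label{lem:heintz}
Let $Y\subseteq\K^N$ be the zero set of $r$ polynomials of degree at most $d$, where $d\geq 1$.
Let $U\subseteq Y$ be Zariski open, and let $\pi:\K^N\to\K^{N'}$ be a coordinate projection. If
$\dim\pi(U)<N'$, then some nonzero polynomial of degree at most $d^r$ vanishes on $\pi(U)$.
\end{lemma}

\begin{proof}
This combines three facts from \cite{Hei83}. First, by the B\'ezout inequality, the degrees of
the irreducible components of $Y$ sum to at most $d^r$. Second, the closure of the projection of
an irreducible variety $V$ has degree at most $\deg V$. Third, a proper irreducible subvariety of
degree $d'$ lies in a hypersurface of degree at most $d'$. If a component $V$ of $Y$ meets $U$,
then $U\cap V$ is dense in $V$, so $\pi(V)$ is not dense in $\K^{N'}$. We multiply the equations
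of the hypersurfaces obtained from these components.
\end{proof}

We now define the curve. Let $m\ge3$, fix $\gamma\in\K$ of degree $m$ over $\F_p$, and let
$\gamma_h=\gamma^{p^h}$, for $h\in\mathbb{Z}/m\mathbb{Z}$, be its conjugates. Set
\[
M=2\ell m,\qquad \Delta=(2k\ell)^{m\ell},\qquad \Lambda=(\Delta+1)^M.
\]
For a vector $t=(t_{ij})\in\K^M$, indexed by $0\le i<2\ell$ and $0\le j<m$, define
\[
\varphi^{(h)}_t(X)=\sum_{i=0}^{2\ell-1}\sum_{j=0}^{m-1}t_{ij}\,\gamma_h^{\,j}\,X^i,
\qquad \varphi_t=\varphi_t^{(0)}.
\]
We apply these polynomials to vectors coordinate by coordinate. For a pattern $(I,J)$ of size
$v$, let
\begin{align*}
W_{I,J}&=\{(t,x)\in\K^M\times\K^v:\ \varphi_t^{(h)}(x)\text{ is bad for $(I,J)$, for all } h\},\\
W_0&=\{(t,x)\in\K^M\times\K^2:\ x_1\ne x_2\text{ and }
\varphi_t^{(h)}(x_1)=\varphi_t^{(h)}(x_2)\text{ for all } h\}.
\end{align*}

Call $Q=p^s$ \emph{admissible} if $s\equiv1\pmod m$. In this case $\F_Q(\gamma)=\F_{Q^m}$ and
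$\gamma^{Q^h}=\gamma_h$. Hence $\varphi_t(\delta)^{Q^h}=\varphi^{(h)}_t(\delta)$ for all
$t\in\F_Q^M$ and $\delta\in\F_Q$. Automorphisms of $\K$ map bad vectors to bad vectors.
Therefore, when $t$ and $x$ have their coordinates in $\F_Q$,
\begin{equation}\label{eq:conj}
\begin{aligned}
\varphi_t(x)\text{ is bad for }(I,J)\quad&\Longrightarrow\quad (t,x)\in W_{I,J},\\
x_1\ne x_2,\ \varphi_t(x_1)=\varphi_t(x_2)\quad&\Longrightarrow\quad (t,x)\in W_0.
\end{aligned}
\end{equation}

The next lemma is the heart of the argument. Its polynomials do not depend on $Q$. We write
$T=(T_{ij})$ for $M$ formal variables.

\begin{lemma}\label{lem:key}
Let $(I,J)$ be a pattern of size $v$, and let $R\subseteq[v]$ satisfy $|R|>v-me$. Then some
nonzero polynomial $G\in\F_p[T,(X_i)_{i\in R}]$ of degree at most $\Delta$ vanishes on
$W_{I,J}$. Also, some nonzero $G_0\in\F_p[T]$ of degree at most $\Delta$ vanishes on $W_0$.
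\end{lemma}

\begin{proof}
If $(t,x)\in W_{I,J}$, then the coordinates of $x$ are distinct. Fix such an $x$. Since the
$\gamma_h$ are distinct, $t\mapsto(\varphi_t^{(h)})_h$ is a linear bijection from $\K^M$ to the
space of $m$-tuples of polynomials of degree less than $2\ell$. As $v\le2\ell$, interpolation
shows that the linear map
\[
\K^M\to(\K^v)^m,\qquad t\mapsto\bigl(\varphi^{(h)}_t(x)\bigr)_h,
\]
is surjective. By Lemma~\ref{lem:dim}, the $m$-tuples of bad vectors form a set of codimension
at least $me$ in $(\K^v)^m$. So the fiber of $W_{I,J}$ over $x$ has dimension at most $M-me$,
and
\[
\dim W_{I,J}\le M+v-me<M+|R|.
\]

Now treat the coefficients of $m$ pairs of polynomials $(f_h,g_h)$ of degree less than $k$ as
further variables. Let $Y$ be defined by the $m\ell$ equations
\begin{equation}\label{eq:system}
f_h\bigl(\varphi^{(h)}_t(x_{I_j})\bigr)=g_h\bigl(\varphi^{(h)}_t(x_{J_j})\bigr),
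\qquad h\in\mathbb{Z}/m\mathbb{Z},\ j\in[\ell].
\end{equation}
Each has total degree at most $1+2\ell(k-1)\le2k\ell$. Let $U\subseteq Y$ be the open set on
which, for every $h$, we have $f_h\ne g_h$ and the coordinates of $\varphi_t^{(h)}(x)$ are
distinct. Then $W_{I,J}$ is the projection of $U$ to the coordinates $(t,x)$. We apply
Lemma~\ref{lem:heintz} to the projection of $U$ to the coordinates $(t,(x_i)_{i\in R})$. This
gives a nonzero $G$ of degree at most $\Delta$ that vanishes on $W_{I,J}$. Its coefficients lie
in some finite field $E\subset\K$.

It remains to move the coefficients to $\F_p$. We have
$\varphi_t^{(h)}(x)^p=\varphi^{(h+1)}_{t^p}(x^p)$, where powers are taken in each coordinate.
Hence $(t,x)\mapsto(t^p,x^p)$ permutes $W_{I,J}$, and every Galois conjugate of $G$ vanishes on
$W_{I,J}$. Rescale $G$ so that one of its coefficients has nonzero trace from $E$ to $\F_p$.
The sum of the conjugates of $G$ is then the required polynomial.

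For $W_0$, the same surjectivity gives $\dim W_0\le M+2-m<M$. This set is open in the zero set
of $m$ polynomials of degree at most $2\ell$, and we conclude in the same way.
\end{proof}

Finally, we specialize $t$ by a Kronecker substitution. For $\theta\in\K$, define
$t(\theta)\in\K^M$ by
\[
t(\theta)_{ij}=\theta^{(\Delta+1)^{mi+j}}.
\]

\begin{lemma}\label{lem:kron}
Let $G\in\F_p[T,X_1,\ldots,X_r]$ be nonzero and of degree at most $\Delta$, where $r\ge0$. There
are fewer than $\Lambda$ elements $\theta\in\K$ for which $G(t(\theta),X_1,\ldots,X_r)$ is the
zero polynomial. Each of them has degree less than $\Lambda$ over $\F_p$.
\end{lemma}

\begin{proof}
View $G$ as a polynomial in $X_1,\ldots,X_r$, and let $H\in\F_p[T]$ be a nonzero coefficient.
Expansions in base $\Delta+1$ are unique. So, for a formal variable $\Theta$, the substitution
$T=t(\Theta)$ sends the monomials of $H$ to distinct powers of $\Theta$, with exponents below
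$\Lambda$. Thus $H(t(\Theta))\in\F_p[\Theta]$ is nonzero and has degree less than $\Lambda$.
Every $\theta$ as in the statement is one of its roots.
\end{proof}

Since $p$ is fixed, all the finite fields that we use can be constructed deterministically in
time polynomial in their degree over $\F_p$ \cite{Sho90}.

\subsection{A construction in closed form}

\begin{prop}\label{prop:closed}
Let $\ell=2k-1$ and $m=4k-1$. Let $Q=p^s$ be admissible with $s\ge\Lambda$, and let
$\F_Q=\F_p(\theta)$. Then the $Q$ elements
\[
\alpha_\delta=\sum_{i=0}^{4k-3}\sum_{j=0}^{4k-2}
\theta^{(\Delta+1)^{mi+j}}\,\gamma^j\,\delta^i,\qquad \delta\in\F_Q,
\]
are distinct. Any $n\ge2k-1$ of them, in any order, define an $[n,k]$ RS-code over
$\F_{Q^{4k-1}}$ that corrects $n-2k+1$ insdel errors.
\end{prop}

\begin{proof}
Put $t=t(\theta)$, so that $\alpha_\delta=\varphi_t(\delta)$. By Lemma~\ref{lem:kron}, no nonzero
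polynomial in $\F_p[T]$ of degree at most $\Delta$ vanishes at $t$. In particular $G_0(t)\ne0$,
and \eqref{eq:conj} shows that the $\alpha_\delta$ are distinct.

Every pattern has $v-me\le(4k-2)-(4k-1)<0$, so Lemma~\ref{lem:key} applies with $R=\emptyset$.
Hence no pair $(t,x)$ lies in $W_{I,J}$. By \eqref{eq:conj}, no vector formed from the
$\alpha_\delta$ is bad, and Proposition~\ref{prop:cond} applies.
\end{proof}

Consecutive admissible values of $Q$ differ by the factor $p^m$. So for every $n$ we may take
$Q=O_k(n)$, which gives $q=O_k(n^{4k-1})$. Each evaluation point is computed in time
$O_k(\poly(\log n))$.

\subsection{Improved construction for any number of errors}

When $m$ is slightly smaller, the curve may contain bad vectors. However, any two of their
parameters are then algebraically related, so it is enough to avoid a sparse set of pairs. We
recognize these pairs with the effective Nullstellensatz.

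\begin{thm}[Koll\'ar \cite{Kol88}]\label{thm:kollar}
Let $P_1,\ldots,P_r$ be polynomials in $N$ variables over a field $F$, of degree at most $d$,
where $d\ge3$. They have no common zero over the algebraic closure of $F$ if and only if
$\sum_iA_iP_i=1$ for some polynomials $A_i$ over $F$ of degree at most $d^N$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
We have $m=\lceil(2\ell-1)/e\rceil$, and $3\le m<2\ell$ because $1\le e\le\ell-2$. Let $Q$ be the
smallest admissible power of $p$ such that
\[
Q\ge(16^\ell+1)\Lambda\qquad\text{and}\qquad Q\ge(1+2\cdot16^\ell\Delta)\,n.
\]
Then $Q\le2^{\poly(\ell)}n$, and $q=Q^m\le2^{\poly(\ell)}n^m$.

For $\theta\in\F_Q$ and $t=t(\theta)$, define a graph $\Gamma_\theta$ on $\F_Q$. Distinct
vertices $\delta,\delta'$ are adjacent if $\varphi_t(\delta)=\varphi_t(\delta')$, or if there are
a pattern $(I,J)$ and a vector $x\in\K^v$ with $(t,x)\in W_{I,J}$ and
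$\{x_1,x_2\}=\{\delta,\delta'\}$. Let $\cA$ be an independent set of size $n$ in
$\Gamma_\theta$. Then $\varphi_t$ is injective on $\cA$, and by \eqref{eq:conj} no bad vector has
its coordinates in $\varphi_t(\cA)$. By Proposition~\ref{prop:cond}, the set $\varphi_t(\cA)$
defines the required code.

We next show that $\Gamma_\theta$ is sparse for most $\theta$. Every pattern has $v-me\le1$, so
Lemma~\ref{lem:key} with $R=\{1,2\}$ gives a polynomial $G_{I,J}(T,X_1,X_2)$. By
Lemma~\ref{lem:kron}, any $(16^\ell+1)\Lambda$ distinct elements of $\F_Q$ include a $\theta$ for
which $G_0(t)$ and all the polynomials $G_{I,J}(t,X_1,X_2)$ are nonzero. For this $\theta$ the map
$\varphi_t$ is injective on $\F_Q$, so every edge of $\Gamma_\theta$ comes from a zero of some
$G_{I,J}(t,X_1,X_2)$. A nonzero polynomial of degree at most $\Delta$ has at most $\Delta Q$ zeros
in $\F_Q^2$. Thus $\Gamma_\theta$ has average degree at most $2\cdot16^\ell\Delta$. The greedy
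algorithm, which repeatedly picks a vertex of minimum degree and removes it with its neighbors,
attains Tur\'an's bound. It finds an independent set of size at least
$Q/(1+2\cdot16^\ell\Delta)\ge n$.

The construction tries $(16^\ell+1)\Lambda$ values of $\theta$. For each one it computes
$\Gamma_\theta$ and runs the greedy algorithm, and it stops when it has $n$ independent vertices.
It does not need to know the polynomials $G_{I,J}$. To test the second kind of adjacency for a
given pattern, substitute $t$, $x_1$ and $x_2$ in \eqref{eq:system}. For each $h$, add the
equations
\[
\sum_{i=0}^{k-1}y_{h,i}\,(f_{h,i}-g_{h,i})=1,\qquad
z_h\prod_{i<j}\bigl(\varphi_t^{(h)}(x_i)-\varphi_t^{(h)}(x_j)\bigr)=1,
\]
where $f_{h,i},g_{h,i}$ are the coefficients of $f_h,g_h$ and $y_{h,i},z_h$ are new variables. We
must decide whether this system has a solution over $\K$. Its number of variables, number of
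equations and degree are all $\poly(\ell)$. By Theorem~\ref{thm:kollar}, this amounts to a linear
system of size $2^{\poly(\ell)}$ over $\F_q$. There are at most $Q^2$ pairs to test, so the total
time is $2^{\poly(\ell)}n^2\poly(\log n)$.
\end{proof}

\subsection{Going below the greedy bound}

We now lower $m$ once more. Two parameters of a bad vector need no longer be related, but
typically they determine the others up to a bounded number of choices. This leads to a nearly
linear hypergraph. A hypergraph is \emph{linear} if any two distinct edges share at most one
vertex, and a set of vertices is \emph{independent} if it contains no edge. We use the following
algorithmic form of a bound from \cite{AKPSS82,DLR95}.

\begin{thm}[Bertram-Kretzberg and Lefmann \cite{BL99}]\label{thm:BL}
Fix $u\ge3$. Given a linear $u$-uniform hypergraph with $N$ vertices and average degree at most
$\tau^{u-1}$, where $\tau\ge2$, one can find deterministically, in time $O_u(N^3)$, an
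independent set of size $\Omega_u\bigl(\frac N\tau(\log\tau)^{1/(u-1)}\bigr)$.
\end{thm}

A standard sampling step extends this to hypergraphs of bounded codegree.

\begin{lemma}\label{lem:indep}
Fix $u\ge3$ and $D\ge1$. Let $\cH$ be a $u$-uniform hypergraph on $N$ vertices in which every
pair of vertices lies in at most $D$ edges. One can find deterministically, in time
$O_{u,D}(N^3\poly(\log N))$, an independent set of size
$\Omega_{u,D}\bigl((N^{u-2}\log N)^{1/(u-1)}\bigr)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. There are at most $DN^2$ edges. Call a pair of distinct edges an
\emph{overlap} if they share at least two vertices. There are at most $u^2D^2N^2$ overlaps, and
each covers at least $u+1$ vertices.

Keep each vertex independently with probability $\rho=1/\lceil(4u^2D^2N)^{1/u}\rceil$. Let $V$,
$E$ and $P$ count the surviving vertices, edges and overlaps, and put
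\[
\Psi=V-P-\frac{E}{4D\rho^{u-1}N}.
\]
Then $\mathbb{E}\Psi\ge\rho N-u^2D^2\rho^{u+1}N^2-\rho N/4\ge\rho N/2$. The function $\Psi$ is a
sum of $O_{u,D}(N^2)$ terms, each depending on at most $2u$ vertices. So the method of conditional
expectations finds an outcome with $\Psi\ge\rho N/2$ within the stated time.

Delete a vertex from each surviving overlap. What remains is an induced linear hypergraph on
\[
N'\ge V-P\ge\frac{\rho N}2+\frac{E}{4D\rho^{u-1}N}
\]
vertices. Its average degree is at most $uE/N'\le\tau^{u-1}$, where
\[
\tau=\rho\,(4uDN)^{1/(u-1)}=\Theta_{u,D}\bigl(N^{1/(u(u-1))}\bigr).
\]
We have $N'/\tau=\Omega_{u,D}(N^{(u-2)/(u-1)})$ and $\log\tau=\Omega_{u,D}(\log N)$, so
Theorem~\ref{thm:BL} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=2k-1$, $u=2\ell=4k-2$ and $m=u-2\ge4$. Let $Q=p^s$ be admissible with $s\ge\Lambda$;
we fix its size at the end. Let $\F_Q=\F_p(\theta)$ and $t=t(\theta)$. By Lemma~\ref{lem:kron} we
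have $G_0(t)\ne0$, so $\varphi_t$ is injective on $\F_Q$.

Call distinct $\delta,\delta'\in\F_Q$ \emph{related} if $H(t,\delta,\delta')=0$ for some nonzero
$H\in\F_p[T,X,Y]$ of degree at most $\Delta$. This relation is symmetric. There are $O_k(1)$ such
polynomials $H$, and by Lemma~\ref{lem:kron} each $H(t,X,Y)$ is nonzero. Hence there are $O_k(Q)$
related pairs. The greedy algorithm finds a set $\cA_0\subseteq\F_Q$ of size $\Omega_k(Q)$ that
contains no related pair.

Suppose that $x\in\cA_0^v$ and that $\varphi_t(x)$ is bad for a pattern of size $v$. If $v<u$,
then $v-m\le1$. In this case \eqref{eq:conj} and Lemma~\ref{lem:key} show that $x_1$ and $x_2$ are
related, which is impossible. So $v=u$. Let $\cH$ be the $u$-uniform hypergraph on $\cA_0$ whose
edges are the sets $\{x_1,\ldots,x_u\}$ obtained in this way.

We claim that any two distinct $\delta,\delta'\in\cA_0$ lie in $O_k(1)$ edges. Let
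$G\in\F_p[T,X,Y,Z]$ be nonzero and of degree at most $\Delta$. As a polynomial in $Z$, it has a
nonzero coefficient $H\in\F_p[T,X,Y]$. Since $\delta$ and $\delta'$ are not related,
$H(t,\delta,\delta')\ne0$. Thus $G(t,\delta,\delta',Z)$ is nonzero and has at most $\Delta$ roots.
Let $C(\delta,\delta')$ be the set of all these roots in $\F_Q$, over the $O_k(1)$ choices of $G$.
Then $|C(\delta,\delta')|=O_k(1)$. Since $u-m=2$, Lemma~\ref{lem:key} applies to every set $R$ of
three indices. Together with \eqref{eq:conj}, it shows that all other vertices of an edge through
$\delta$ and $\delta'$ belong to $C(\delta,\delta')$. This proves the claim.

The same argument lets us list the edges. For each pair $\delta,\delta'$, we compute
$C(\delta,\delta')$ by trying every element of $\F_Q$, and then examine the $O_k(1)$ candidate
vectors $x$ and patterns. For a given vector, \eqref{eq:align} is a linear system in $f$ and $g$
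over $\F_{Q^m}$, and Gaussian elimination decides whether it has a solution with $f\ne g$. This
takes time $O_k(Q^3\poly(\log Q))$ in total.

Within the same time bound, Lemma~\ref{lem:indep} finds an independent set $\cA$ of $\cH$ with
\[
|\cA|^{u-1}\ge c_k\,Q^{u-2}\log Q,
\]
where $c_k>0$ depends only on $k$ and $p$. Let $Q$ be the smallest admissible value with
$s\ge\Lambda$ for which the right-hand side is at least $n^{u-1}$. By
Proposition~\ref{prop:cond}, any $n$ elements of $\varphi_t(\cA)$ define an $[n,k]_q$ RS-code that
corrects $n-2k+1$ insdel errors, where $q=Q^{u-2}$.

By the minimality of $Q$, we have $q\log Q=O_k(n^{u-1})$. Also $Q\ge|\cA|\geq n$. Hence
$q=O_k(n^{4k-3}/\log n)$. Finally, $u\ge6$ gives $Q=O_k(n^{(u-1)/(u-2)})=O_k(n^{5/4})$, so the
running time is $O_k(n^4)$.
\end{proof}

\section{Optimal field size for $k=2$ and any number of errors}

In this section we prove Theorem~\ref{thm:two}. Let $Q\equiv3\pmod4$ be a prime power, so that
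$-1$ is not a square in $\F_Q$. We now write $\F_{Q^2}=\F_Q(\gamma)$ with $\gamma^2=-1$, and let
$\cA$ be the set of the $(Q-1)/2$ nonzero squares of $\F_Q$.

Suppose that the codewords of two distinct polynomials $f,g$ of degree at most one have a common
subsequence of length $\ell\ge2$. Then neither polynomial is constant, and $\sigma=g^{-1}\circ f$
is an affine bijection other than the identity. It satisfies
$\sigma(\alpha_{I_j})=\alpha_{J_j}$ for two increasing vectors $I,J\in[n]^\ell$. Write
$\sigma(z)=(a_0+a_1\gamma)z+b_0+b_1\gamma$, with $a_i,b_i\in\F_Q$ and $(a_0,a_1)\ne(0,0)$. For
$x,y\in\F_Q$,
\begin{equation}\label{eq:sigma}
\sigma(x+y\gamma)=(a_0x-a_1y+b_0)+(a_1x+a_0y+b_1)\gamma.
\end{equation}
In both constructions below, every evaluation point has the form $x+y\gamma$ with $x\in\cA$. As
$\cA$ and $-\cA$ are disjoint, $\sigma$ cannot be $z\mapsto-z$. So $\sigma$ is neither of the maps
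$z\mapsto\pm z$.

\subsection{Construction for $n-4$ errors with quadratic field size}

We use the points $\delta+\delta^{-1}\gamma$ of \cite{CST24}, but with $\gamma$ of degree two
instead of three. They lie on a hyperbola, which can meet its image under an affine map in four
points. Restricting $\delta$ to the squares rules this out.

\begin{prop}\label{prop:hyperbola}
Any $n\ge4$ of the elements $\delta+\delta^{-1}\gamma$, $\delta\in\cA$, in any order, define an
$[n,2]$ RS-code over $\F_{Q^2}$ that corrects $n-4$ insdel errors.
\end{prop}

\begin{proof}
Otherwise some $\sigma$ as above maps four evaluation points to evaluation points. Every
evaluation point $x+y\gamma$ satisfies $xy=1$. By \eqref{eq:sigma}, the polynomial
\[
P(X)=(a_0X^2+b_0X-a_1)(a_1X^2+b_1X+a_0)-X^2
\]
therefore has four distinct roots in $\cA$. Its coefficient of $X^4$ is $a_0a_1$, and its constant
term is $-a_0a_1$. If $P\ne0$, then $P$ has degree four and the product of its roots is $-1$. This
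is impossible, because the roots are squares.

So $P=0$, and in particular $a_0a_1=0$. If $a_0=0$, then $(b_0X-a_1)(a_1X+b_1)=X$. This forces
$b_0=b_1=0$ and $a_1^2=-1$, which is impossible. If $a_1=0$, then $(a_0X+b_0)(b_1X+a_0)=X$. This
forces $b_0=b_1=0$ and $a_0=\pm1$, so $\sigma(z)=\pm z$, which we have excluded.
\end{proof}

\subsection{Construction for fewer errors}

Following the method of \cite{LTZ26}, we concatenate several curves. For $c\in\F_Q$, let
\[
S_c=\{\delta+(\delta^3+c\delta)\gamma:\ \delta\in\cA\}.
\]
These sets are pairwise disjoint, because $0\notin\cA$.

\begin{prop}\label{prop:blocks}
Let $1\le L\le Q$. Form an evaluation vector from $L$ consecutive blocks, each contained in a
different set $S_c$. In the resulting two-dimensional RS-code over $\F_{Q^2}$, every common
subsequence of two distinct codewords has length less than $18L$.
\end{prop}

\begin{proof}
Consider a common subsequence of length at least two, with $\sigma$, $I$ and $J$ as above. We
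first show that $\sigma$ maps at most nine points of $S_c$ into $S_{c'}$, for any $c,c'$. By
\eqref{eq:sigma}, the parameter $\delta$ of such a point is a root of $P=A^3+c'A-B$, where
\[
A=a_0X-a_1(X^3+cX)+b_0,\qquad B=a_1X+a_0(X^3+cX)+b_1.
\]
As $\deg P\le9$, it suffices to show that $P\ne0$. Suppose that $P=0$. The coefficient of $X^9$
gives $a_1=0$, and then that of $X^3$ gives $a_0=\pm1$. We use this proposition only when
$3\nmid Q$, and we assume this from now on. The coefficient of $X^2$ then gives $b_0=0$, and the
constant term gives $b_1=0$. So $\sigma(z)=\pm z$, which we have excluded.

As $j$ increases, neither the block containing position $I_j$ nor the block containing position
$J_j$ moves backwards. Hence at most $2L-1$ pairs of blocks occur, and the subsequence has length
at most $9(2L-1)$.
\end{proof}

\begin{remark}
The condition $3\nmid Q$ is part of the hypothesis of Proposition~\ref{prop:blocks}.
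Proposition~\ref{prop:hyperbola} does not need it.
\end{remark}

\subsection{The matching lower bound}

\begin{prop}[cf.\ \cite{LTZ26}]\label{prop:lower}
If an $[n,k]_q$ RS-code with $k\ge2$ corrects $n-\ell$ insdel errors, then
$q\ge n^2/(128\ell^2)$.
\end{prop}

\begin{proof}
The claim is trivial if $n<4\ell$. Otherwise, take $4\ell$ consecutive blocks of
$b=\lfloor n/(4\ell)\rfloor\ge n/(8\ell)$ evaluation points each. It suffices to show that
$q>b^2/2$, so suppose that $b^2\ge2q$.

Let $g$ be a uniformly random polynomial of degree at most one. Its values at distinct points are
uniform and pairwise independent. For a block $B$, the number of $\alpha\in B$ with
$g(\alpha)\in B$ has mean $b^2/q\ge2$ and variance at most $b^2/q$. By Chebyshev's inequality, this
number is positive with probability at least $1/2$. In that case we say that $g$ hits $B$.

The expected number of blocks hit is at least $2\ell$. The polynomial $g=X$ contributes
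$4\ell/q^2\le\ell$ to this expectation. So some $g\ne X$ hits at least $\ell$ blocks. Taking one
match in each of them, we get a common subsequence of length $\ell$ of the codewords of $g$ and
$X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The lower bound follows from $q\ge n$ and Proposition~\ref{prop:lower}. For the upper bound, we
let $Q$ range over the odd powers of $7$. They satisfy $Q\equiv3\pmod4$ and $3\nmid Q$, and
consecutive ones differ by the factor $49$.

If $4\le\ell<18$, take the smallest such $Q$ with $Q\ge2n+1$. Then
Proposition~\ref{prop:hyperbola} gives $q=Q^2=O(n^2)$. If $\ell\ge18$, put
$L=\min\{\lfloor\ell/18\rfloor,\lceil\sqrt n\,\rceil\}$ and take the smallest such $Q$ with
$Q\ge\max\{L,\,2n/L+1\}$. Then $L$ of the sets $S_c$ contain at least $n$ points in total. By
Proposition~\ref{prop:blocks}, they give a code of length $n$ that corrects $n-\ell$ errors, with
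$q=Q^2=O(n+n^2/\ell^2)$.
\end{proof}

\begin{remark}
Two questions at the half-Singleton bound are not settled here. First, we do not know the optimal
field size for any $k\ge3$. The lower bound of \cite{CST23} is $\Omega_k(n^{2+1/(k-1)})$, and for
$k=2$ the construction of \cite{CST24} is better than Theorem~\ref{thm:main}. Second, we obtain
polynomial running time only when $k$ is at most a small power of $\log n$. It would be
interesting to reach fields of size $n^{O(k)}$ in polynomial time for all $k$.
\end{remark}

\end{document}
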